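\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[The Distortion of Persistence Diagrams on $n$ Points]{The Space of Persistence Diagrams on $n$ Points Embeds into Hilbert Space with Distortion of Order $\sqrt n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the space of persistence diagrams on at most $n$ points, with the bottleneck or the $1$-Wasserstein distance, embeds into Hilbert space with bi-Lipschitz distortion $O(\sqrt n)$. In both cases this is optimal up to a constant factor. The same upper bound holds for the $p$-Wasserstein distance when $p<2$, and it holds up to a logarithmic factor for all other $p$.
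\end{abstract}

\maketitle

\section{Introduction}

Persistence diagrams are compared by optimal matchings, whereas most statistical methods expect data in a Hilbert space. It is therefore useful to know how much of the matching distance survives the passage to such a space.

Mitra and Virk \cite{MV} proved that the space $\D^n_p$ of diagrams on at most $n$ points, with the $p$-Wasserstein distance or the bottleneck distance ($p=\infty$), has asymptotic dimension $2n$ and so embeds coarsely into Hilbert space. Bate and Garc\'ia Pulido \cite{BG} strengthened this to a bi-Lipschitz embedding, of distortion $O(n^{9/2})$ for $p=2$. The remaining question is the growth of the least possible distortion $c_2(\D^n_p)$.

We determine this growth for the bottleneck and the $1$-Wasserstein distance. The main results are as follows, with $C$ an absolute constant.
\begin{description}
\item[Theorem \ref{ThmB}] For the bottleneck distance, $\sqrt{2n}\le c_2(\D^n_\infty)\le C\sqrt n$.
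\item[Theorem \ref{ThmW}] For the $1$-Wasserstein distance, $\sqrt{2n}\le c_2(\D^n_1)\le C\sqrt n$. Moreover, $c_2(\D^n_p)\le C_p\sqrt n$ for $1\le p<2$, and $c_2(\D^n_p)\le C\sqrt n\,(\log 2n)^{5/p}$ for $2\le p<\infty$.
\end{description}
Thus $1/2$ is the best exponent that works for all $p$ at once. For a fixed $1<p<\infty$ we do not determine the order of growth: our lower bound there is $n^{|1/2-1/p|}$.

The main technical device is to represent a diagram, at each scale, by the law of a noisy observation of it, and to compare these laws in the Hellinger distance. The noise is adapted to the diagram so that only $O(n)$ pairs of a location and a scale contribute, at a bounded average cost. This is why no logarithm appears in Theorem \ref{ThmB}.

\textbf{Related work:} Carri\`ere and Bauer \cite{CB} ruled out bi-Lipschitz embeddings into finite-dimensional spaces. Explicit coarse embeddings with nonlinear lower bounds are given in \cite{MV2,MMV}, and $1$-Lipschitz embeddings by persistence landscapes in \cite{Bub}. For multisets of $n$ points without a diagonal, sorting gives distortion $O(n^2)$ \cite{Dym}. The bound of \cite{BG} is the best one for diagrams that we know of. With no bound on the number of points, coarse embeddings were excluded for $p=\infty$ in \cite{BW,MV} and for $p>2$ in \cite{Wag}. Summing single-scale maps goes back to Assouad \cite{Ass}, and multiscale estimates of the $1$-Wasserstein distance are used, for example, in \cite{IT}.

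\textbf{Structure of the paper:} Section \ref{SectP} contains the definitions and a counting lemma. Section \ref{SectB} treats the bottleneck distance and Section \ref{SectW} the Wasserstein distances. Section \ref{SectN} proves the lower bounds and shows that the bound on the number of points is needed for every $p$.

\section{Preliminaries}\label{SectP}

\subsection{Persistence Diagrams}
We write $|u|=\max\{|u^1|,|u^2|\}$ for $u=(u^1,u^2)\in\RR^2$, and $B(z,t)$ for closed balls in this norm. Let $\Delta$ be the diagonal and $\ell(u)=\dist(u,\Delta)$. For a tuple $x\in(\RR^2)^N$, let $\|x\|_p$ be the $\ell_p$ norm of $(|x_i|)_i$, and put $x_S=\{x_i\mid i\in S\}$. Throughout, $N=2n$.

\begin{Definition}
Let $1\le p\le\infty$.
\begin{enumerate}
\item A \textbf{diagram} is a finite multiset of points above $\Delta$. A tuple \textbf{represents} it if the entries off $\Delta$ are exactly the points of the diagram.
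\item $\D^n_p$ is the set of diagrams on at most $n$ points with the metric $W_p(\mu,\nu)=\min\|x-y\|_p$. The minimum is over all $x,y\in(\RR^2)^N$ representing $\mu$ and $\nu$. We put $\D^{<\infty}_p=\bigcup_n\D^n_p$.
\item For a metric space $(X,d)$, $c_2(X)$ is the infimum of all $D$ for which some map $F$ into Hilbert space satisfies $d(a,b)\le\|F(a)-F(b)\|\le D\,d(a,b)$.
\end{enumerate}
\end{Definition}

These are the metrics of \cite{MV}. Requiring nonnegative birth times changes nothing below. Note that $W_p\le W_1$ and $W_p\le N^{1/p}W_\infty$. We will use the fact that a Lipschitz map from a finite-dimensional space to Hilbert space is differentiable almost everywhere \cite{BL}.

\subsection{The Hellinger Distance}
For probability measures $P,P'$ with densities $f,f'$ with respect to a common measure, let $h(P,P')=\|\sqrt f-\sqrt{f'}\|_{L^2}$. The following facts are standard (see \cite{LC}).
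\begin{enumerate}
\item[(H1)] There is a map $P\mapsto\sqrt P$ into a Hilbert space with $\|\sqrt P-\sqrt{P'}\|=h(P,P')$.
\item[(H2)] $|P(E)-P'(E)|\le h(P,P')\le\sqrt2$ for every event $E$, and $h=\sqrt2$ for mutually singular measures.
\item[(H3)] $h^2$ is jointly convex, is subadditive on products, and does not increase when the same Markov kernel is applied to both measures.
\item[(H4)] Suppose a discrete outcome $a$ has law $P$ or $P'$, and a second outcome has conditional law $Q_a$ or $Q'_a$, respectively. The joint laws satisfy $h^2\le h^2(P,P')+\sup_a h^2(Q_a,Q'_a)$, where $a$ ranges over the outcomes possible under both $P$ and $P'$.
\end{enumerate}
A \textbf{coin of angle} $t\in[0,\pi/2]$ succeeds with probability $\sin^2t$. Coins of angles $t$ and $t'$ are at Hellinger distance at most $|t-t'|$.

\subsection{Counting Sites}
A \textbf{scale} is a number $r\in2^{\ZZ}$. A \textbf{site} is a pair $(z,r)$ with $r$ a scale and $z\in r\ZZ^2$.

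\begin{Definition}
Fix $L\ge1$ and $x\in(\RR^2)^N$. Let $M(z,r)$ be the largest $M\ge0$ for which there are $M$-element index sets $S,S'$ with $x_S,x_{S'}\subset B(z,Lr)$ and $\dist(x_S,x_{S'})\ge r/L$. The site is \textbf{busy} if $M(z,r)\ge1$, or if $B(z,Lr)$ contains an entry $x_i$ with $r/L\le\ell(x_i)\le Lr$.
\end{Definition}

The next lemma combines the count behind well-separated pair decompositions \cite{CK} with random sampling as in \cite{CS}.

\begin{Lemma}\label{LemCount}
There are at most $C_LN$ busy sites. For each integer $M\ge1$, at most $C_LN/M$ sites satisfy $M(z,r)\ge M$. Consequently, for $0<\gamma<1$,
\[
\sum_{\text{busy}}(1+M(z,r))^\gamma\le C_{L,\gamma}N .
\]
\end{Lemma}

\begin{proof}
Each entry makes $O_L(1)$ sites busy through the condition on $\ell$.

For each scale $t$ choose a maximal $t$-separated set $X_t$ of entries, with $X_{2t}\subset X_t$. Suppose $M(z,r)\ge1$, and take scales $t\in(r/6L,r/3L]$ and $t'\in(4Lr,8Lr]$. Then $B(z,2Lr)$ contains two points of $X_t$ and at most one point of $X_{t'}$, so it meets $X_t\setminus X_{t'}$. A given point lies in $X_t\setminus X_{t'}$ for $O_L(1)$ values of $r$, and for each of them it lies in $O_L(1)$ such balls. This proves the first claim.

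Now keep each index independently with probability $1/M$. A site with $M(z,r)\ge M$ remains busy with probability at least $(1-1/e)^2$, and the expected number of kept indices is $N/M$. The first claim, applied to the sample, gives the second. The last claim follows by summing over dyadic values of $M$.
\end{proof}

\section{Distortion of Spaces of Persistence Diagrams with the Bottleneck Distance}\label{SectB}

This section is devoted to the upper bound in the following theorem. The lower bound is in Proposition \ref{PropLower}.

\begin{Theorem}\label{ThmB}
There is an absolute constant $C$ such that $\sqrt{2n}\le c_2(\D^n_\infty)\le C\sqrt n$ for all $n$.
\end{Theorem}

Put $K=10^4$ and $L=2K$. Let $\Lambda(t)=\min\{1,\max\{0,t\}\}$, let $\lambda(t)=\Lambda(t+1)-\Lambda(t)$ be the hat function, and let $\Sigma=\{w\mid\ell(w)\le1\}$. For finitely supported $f\colon\ZZ^2\to\RR^2$ put
\[
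\partial f(z)=\sum_{k=1,2}\big(f^k(z-e_k)-f^k(z)\big).
\]

We first describe an experiment at scale $1$. It discards the points near the diagonal and the small isolated clusters, and reports the remaining mass up to a random flow. Separate probes locate a discarded cluster at the larger scale where it has a neighbour.

\begin{Definition}\label{DefRecord}
Let $u$ be a tuple and $\bar u=\{u_1,\dots,u_N\}\cup\Sigma$. Perform the following steps, with independent random choices.
\begin{enumerate}
\item \textbf{Probes.} For each $z\in\ZZ^2$ toss a coin of angle $G_z/2$, where
\[
G_z=\max_i\max_{w\in\bar u}\big(\min\{3-|u_i-z|,\ \ell(u_i)-1,\ |u_i-w|-1,\ 50-|u_i-w|\}\big)_+ .
\]
\item \textbf{Deletion.} Delete each index $i$ if a coin of angle $\frac\pi2\Lambda(2-\ell(u_i))$ succeeds. Delete each nonempty index set $S$ \emph{as a cluster} if a coin of angle $\frac\pi2\sigma_S$ succeeds, where
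\[
\sigma_S=\Lambda\big(\min\{2-\diam u_S,\ \dist(u_S,u_{S^c}\cup\Sigma)-K\}\big).
\]
The remaining indices, and their entries, are the \emph{survivors}.
\item \textbf{Amplitudes.} For $z\in\ZZ^2$ and $j\ge0$, let $t_j$ be the distance from $z$ to its $2^j$-th nearest survivor, truncated to $[2,3]$. Put $t_j=3$ if there is no such survivor, and $t_{-1}=2$. The gaps $g_j=t_j-t_{j-1}$ sum to $1$. Choose $j$ with probability proportional to $g_j^4$ and set $A_z=2^j-1$.
\item \textbf{Noise.} Let $m(z)=\sum_i\lambda(u_i^1-z^1)\lambda(u_i^2-z^2)$, summed over the survivors. Let $\xi^k(z)=10^{-3}A_z\zeta_{z,k}$, where each $\zeta_{z,k}$ has density $\cos^2(\pi t/2)$ on $[-1,1]$. Put $Y=m+\partial\xi$.
\end{enumerate}
The \textbf{record} consists of the outcomes of the probes and the functions $A$ and $Y$. Its law is denoted by $Q(u)$.
\end{Definition}

If $g_j>0$, then $t_j>2$ and $t_{j-1}<3$. Hence every possible amplitude satisfies
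\begin{equation}\label{EqAmp}
\#\{\text{survivors in }B(z,2)\}\le A_z\le2\,\#\{\text{survivors in }B(z,3)\}.
\end{equation}

Fix a smooth function $\chi_0$ supported in $B(0,1/100)$ with $\int\chi_0^4=1$. Let $\omega_1,\dots,\omega_N$ be independent with density $\chi_0^4$; this small perturbation is needed only in Section \ref{SectW}. Define
\[
P_r(x)=\mathbb E\,Q(x/r+\omega),\qquad F_r(x)=r\big(\sqrt{P_r(x)}-\sqrt{P_r(\emptyset)}\big),\qquad F=\bigoplus_{r\in2^\ZZ}F_r .
\]
The law $Q(u)$ depends neither on the order of the entries nor on the entries in $\Sigma$. So $F(x)$ depends only on the multiset of entries off $\Delta$, and $F$ is a function on diagrams.

\begin{Lemma}\label{LemLocal}
Let $\|x-y\|_\infty\le r/100$ and put $\epsilon_z=\max\{|x_i-y_i|\mid x_i\in B(z,Lr)\}$. Then
\[
\|F_r(x)-F_r(y)\|^2\le C\sum_{z:\,(z,r)\text{ busy}}\log^4(2+M(z,r))\,\epsilon_z^2
+C\sum_{i:\,r/2\le\ell(x_i)\le3r}|x_i-y_i|^2,
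\]
where busy sites and $M$ refer to $x$.
\end{Lemma}

\begin{proof}
Rescale so that $r=1$. By (H3) it suffices to bound $h^2(Q(u),Q(u'))$ for $u=x+\omega$ and $u'=y+\omega$ with $\omega$ fixed. Both tuples are within $1/50$ of $x$. Hence $z$ is busy whenever, for $u$ or for $u'$, the ball $B(z,K+10)$ contains two entries at distance at least $1/8$ or an entry with $1\le\ell\le K+10$. By (H3) and (H4) we may add the costs of the steps, conditioning on earlier outcomes that are possible for both tuples.
\begin{enumerate}
\item \emph{Probes.} We have $|G_z(u)-G_z(u')|\le2\epsilon_z$, and $z$ is busy if either value is positive.

\item \emph{Deletion.} The coins of single indices give the second sum in the statement.

If $\sigma_S(u)\ne\sigma_S(u')$, then one of the two values lies in $(0,1)$, since they differ by at most $1/50$. Say it is $\sigma_S(u)$. Assign to $S$ a lattice point $z$ within $1/2$ of $u_S$. Either $1<\diam u_S<2$ or $K<\dist(u_S,u_{S^c}\cup\Sigma)<K+1$, so $z$ is busy. Also $|\sigma_S(u)-\sigma_S(u')|\le2\epsilon_z$. Distinct sets with $\sigma_S(u)>0$ are disjoint and more than $K$ apart, and the same holds for $u'$. So each $z$ is assigned at most twice.

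\item \emph{Sites near survivors are busy.} Let $i$ survive, so that $\ell(u_i)>1$. We claim that $1/2\le|u_i-w|\le K+2$ for some $w\in\bar u$. Otherwise $\dist(u_i,\Sigma)>K+2$, because $\Sigma$ is connected and unbounded. The set $S=\{j\mid|u_j-u_i|<1/2\}$ would then have $\sigma_S(u)=1$ and would have been deleted. Hence every $z\in B(u_i,4)$ is busy. At sites that are not busy, $A_z=0$ surely for both tuples.

\item \emph{Amplitudes.} Fix a busy $z$ and let $\gamma=\max_jg_j$, computed for $u$. Each $t_j$ changes by at most $\epsilon_z$, and the gaps sum to $1$. So the vector $(g_j^2)_j$ changes by at most $4\epsilon_z$ in $\ell_2$. Its norm is at least $\gamma^2$, and its normalization is the square root of the law of $j$. The two laws of $A_z$ are therefore at Hellinger distance at most $8\epsilon_z/\gamma^2$.

Suppose $\gamma\le1/8$. Let $j$ be the last index with $t_j\le5/2$. Then $t_j\ge19/8$, so $j\ge3/(8\gamma)-1\ge1/(4\gamma)$. Let $j'>j$ be the first index with $t_{j'}\ge21/8$. Then $t_{j'+1}<3$. Thus at least $2^j$ survivors are within $5/2$ of $z$, and at least $2^{j'}$ are at a distance in $[21/8,3]$. This gives $M(z,1)\ge2^{1/(4\gamma)}$. In all cases $\gamma^{-1}\le C\log(2+M(z,1))$.

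\item \emph{Noise.} Let $m,m'$ be the mass functions of $u,u'$. Moving the survivors first horizontally and then vertically gives $m'=m+\partial f$, where
\begin{align*}
f^1(z)&=\sum_i\big(\Lambda(u_i'^1-z^1)-\Lambda(u_i^1-z^1)\big)\lambda(u_i^2-z^2),\\
f^2(z)&=\sum_i\lambda(u_i'^1-z^1)\big(\Lambda(u_i'^2-z^2)-\Lambda(u_i^2-z^2)\big).
\end{align*}
Only survivors in $B(z,2)$ contribute to $f(z)$, so $|f(z)|\le\epsilon_zA_z$ by \eqref{EqAmp}. The two versions of $Y$ are the images of $\xi$ and $\xi+f$ under the same map. Translating $\zeta_{z,k}$ by $t$ moves its law by at most $\pi|t|/2$ in the Hellinger distance. So this step costs at most $C\sum_{A_z>0}\epsilon_z^2$, and these sites are busy.\qedhere
\end{enumerate}
\end{proof}

The next lemma shows that a record determines the survivors up to a bounded error.

\begin{Lemma}\label{LemHall}
If two runs of the experiment, on any two tuples, give the same record, then their survivors can be matched bijectively with all displacements at most $13$.
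\end{Lemma}

\begin{proof}
Let $\mu,\nu$ be the counting measures of the two sets of survivors, with mass functions $m,m'$. Then $m-m'=\partial f$ with $|f(z)|\le A_z/500$. In particular, $\mu$ and $\nu$ have the same total mass. By \eqref{EqAmp},
\[
|f(z)|\le\tfrac1{250}\min\{\mu(B(z,3)),\nu(B(z,3))\}.
\]
Let $E$ be a nonempty subset of the support of $\mu$, and let $E_t$ be its closed $t$-neighbourhood. For $t\ge4$, sum $m-m'=\partial f$ over $\ZZ^2\cap E_t$. Only edges $(z,z+e_k)$ with exactly one end in $E_t$ contribute on the right, and for these $B(z,3)\subset E_{t+4}\setminus E_{t-4}$. A point lies in at most $49$ balls $B(z,3)$, and each $z$ carries two edges. Hence
\[
\mu(E_{t-1})-\nu(E_{t+1})\le\tfrac12\min\{\mu(E_{t+4}\setminus E_{t-4}),\ \nu(E_{t+4}\setminus E_{t-4})\}.
\]
Put $a(t)=\mu(E_t)-\mu(E)\ge0$ and $b(t)=\mu(E)-\nu(E_t)$. The left side is $a(t-1)+b(t+1)$. If $b(13)>0$, then $t=4$ gives $b(5)\le a(8)/2$ and $t=9$ gives $a(8)\le b(5)/2$. This contradicts $b(5)\ge b(13)>0$. So $\nu(E_{13})\ge\mu(E)$ for all $E$, and Hall's marriage theorem applies.
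\end{proof}

\begin{Lemma}\label{LemLowerB}
For all diagrams, $\|F(\mu)-F(\nu)\|\ge W_\infty(\mu,\nu)/40$.
\end{Lemma}

\begin{proof}
Choose representatives with $\|x-y\|_\infty=W_\infty(\mu,\nu)=d>0$. After rescaling by a power of $2$, we may assume $20\le d<40$. If $P_1(x)$ and $P_1(y)$ are mutually singular, we are done by (H2). Otherwise some record is produced by runs on both $u=x+\omega$ and $u'=y+\omega'$, for some $\omega,\omega'$. Note that $\|u-u'\|_\infty\le41$.
\begin{enumerate}
\item \emph{The two runs delete the same clusters.} Let $S$ be deleted as a cluster for $u$. Then $u'_S$ is more than $K-41$ away from $\Sigma$ and from all survivors of $u$. By Lemma \ref{LemHall}, no index of $S$ survives for $u'$. None is deleted singly either, so $S$ meets a cluster $S'$ deleted for $u'$. Since $\diam u'_S<84<K$, we have $S\subset S'$. By symmetry $S'\subset S$.

\item \emph{Some deleted cluster has moved.} Match the survivors by Lemma \ref{LemHall}, match the deleted clusters index by index, and send all other points to $\Delta$. The first and last kinds of displacement are less than $14$. Since $d\ge20$, some deleted cluster $S$ contains an index $i$ with $|x_i-y_i|\ge20$. Say $|x_i^1-y_i^1|\ge20$; the other case is symmetric. The sets $x_S$ and $y_S$ have diameter at most $3$. So the numbers $x_j^1-y_j^1$, $j\in S$, all have the same sign and absolute value at least $14$.

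\item \emph{A probe detects the motion.} Let $R=\dist(x_i,x_{S^c}\cup\Delta)\ge K-1$. Take the scale $s$ with $16s\le R<32s$, so that $s>300$. Choose $z\in s\ZZ^2$ with $s\le x_i^1-z^1<2s$ and $|x_i^2-z^2|\le s/2$.

Fix any value of the perturbation $\omega$, and let $v$ be either $x+s\omega$ or $y+s\omega$. The entries $v_j$ with $j\in S$ lie within $s/6$ of $x_i$, so $|v_j-z|=v_j^1-z^1\in[5s/6,13s/6]$. They satisfy $\ell(v_j)\ge15s$, and they have a point of $v_{S^c}\cup\Delta$ at a distance in $[15s,33s]$. All other entries are more than $3s$ from $z$. Therefore
\[
G_{z/s}(v/s)=3-\min_{j\in S}\,(v_j^1-z^1)/s\in[5/6,13/6].
\]
By (2), the two values of $G_{z/s}$ differ by at least $14/s$, with a sign that does not depend on $\omega$. On $[5/6,13/6]$ the derivative of $\sin^2(G/2)$ exceeds $1/3$. So the success probabilities of this probe under $P_s(x)$ and $P_s(y)$ differ by at least $4/s$. By (H2), $\|F_s(x)-F_s(y)\|\ge4\ge d/40$.\qedhere
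\end{enumerate}
\end{proof}

We can now prove the upper bound in Theorem \ref{ThmB}.

\begin{proof}
Let $x,y$ be any tuples and $d=\|x-y\|_\infty$. By (H2), the scales $r<100d$ contribute at most $\sum_{r<100d}2r^2\le Cd^2$ to $\|F(x)-F(y)\|^2$. By Lemmas \ref{LemLocal} and \ref{LemCount}, the remaining scales contribute at most $CNd^2$. Taking $y$ on the diagonal shows that $F(x)$ has finite norm. Together with Lemma \ref{LemLowerB}, we obtain
\[
\tfrac1{40}W_\infty(\mu,\nu)\le\|F(\mu)-F(\nu)\|\le C\sqrt n\,W_\infty(\mu,\nu).\qedhere
\]
\end{proof}

\section{Distortion of Spaces of Persistence Diagrams with a Wasserstein Distance}\label{SectW}

\begin{Theorem}\label{ThmW}
For all $n$ the following hold.
\begin{enumerate}
\item If $2\le p<\infty$, then $c_2(\D^n_p)\le C\sqrt n\,(\log2n)^{5/p}$.
\item If $1\le p<2$, then $c_2(\D^n_p)\le C_p\sqrt n$. In particular, $\sqrt{2n}\le c_2(\D^n_1)\le C\sqrt n$.
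\end{enumerate}
\end{Theorem}

The lower bound is again in Proposition \ref{PropLower}.

\subsection{The Case $p\ge2$}
We keep the map $F$. The next lemma says that it barely notices the relative motion of two nearby points.

\begin{Lemma}\label{LemSwap}
Let $F$ be differentiable at $x$, and let $|x_i-x_j|\le r$. If $v_i=a$, $v_j=-a$ and all other entries of $v$ vanish, then $\|DF_r(x)v\|\le C|a|\sqrt{|x_i-x_j|/r}$.
\end{Lemma}

\begin{proof}
Let $r=1$, $\delta=|x_i-x_j|$ and $\chi=\chi_0^2$. The law $P_1(x)$ is obtained by applying a Markov kernel, which does not depend on $x_i$ or $x_j$, to the pair $x_i+\omega_i,\ x_j+\omega_j$ listed in random order. This pair has density $\rho^2/2$ at $(b,b')$, where
\[
\rho=(\psi_1^2+\psi_2^2)^{1/2},\qquad\psi_1=\chi(b-x_i)\chi(b'-x_j),\qquad\psi_2=\chi(b-x_j)\chi(b'-x_i).
\]
Let a dot denote the derivative along $v$. Smoothness gives $|\psi_1-\psi_2|\le C\delta$ and $|\dot\psi_1+\dot\psi_2|\le C|a|\delta$. Since $\chi$ is a square, $|\dot\psi_1|\le C|a|\sqrt\rho$. Also $|\psi_1-\psi_2|\le\rho$, and hence $|\psi_1-\psi_2|\le C\sqrt{\delta\rho}$. Where $\rho>0$, we get
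\[
|\dot\rho|=\rho^{-1}\big|(\psi_1-\psi_2)\dot\psi_1+\psi_2(\dot\psi_1+\dot\psi_2)\big|\le C|a|\sqrt\delta .
\]
The support of $\rho$ has bounded measure, so the claim follows from (H3).
\end{proof}

We now prove Theorem \ref{ThmW}(1).

\begin{proof}
Lemma \ref{LemLowerB} and the inequality $W_p\le N^{1/p}W_\infty$ reduce the claim to
\begin{equation}\label{EqDer}
\|DF(x)v\|\le CN^{1/2-1/p}(\log N)^{5/p}\|v\|_p
\end{equation}
for almost all $x$, because $F$ is Lipschitz on $(\RR^2)^N$. So let $F$ be differentiable at $x$, and let the entries of $x$ be distinct.

Join $i$ and $j$ if $|x_i-x_j|\le r/(4N^2)$, and call the connected components \emph{$r$-classes}. They have diameter at most $r/(4N)$. Let $\Pi_r$ average $v$ over each $r$-class.
\begin{enumerate}
\item We have $v-\Pi_rv=\sum_{t\le r}v^{(t)}$, where the vectors $v^{(t)}=(\Pi_{t/2}-\Pi_t)v$ are orthogonal for the Euclidean inner product. Each $v^{(t)}$ sums to zero on every $t$-class. Pairing each index with a fixed member of its class, Lemma \ref{LemSwap} gives
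\[
\|DF_r(x)v^{(t)}\|\le C\sqrt{t/(Nr)}\,\|v^{(t)}\|_1\le C\sqrt{t/r}\,\|v^{(t)}\|_2 .
\]
By Young's convolution inequality, $\sum_r\|DF_r(x)(v-\Pi_rv)\|^2\le C\|v\|_2^2$.

\item Apply Lemma \ref{LemLocal} in the direction $\Pi_rv$. By Jensen's inequality, its second sum is at most $C\sum_{r/4\le\ell(x_j)\le4r}|v_j|^2$. Over all scales these add up to at most $C\|v\|_2^2$.

For a busy site, let $S(z,r)$ be an $r$-class on which the maximum defining $\epsilon_z$ is attained. By Jensen's inequality, the first sums add up to at most $C\sum_jJ_j|v_j|^2$, where
\[
J_j=\sum_{\text{busy }(z,r):\ j\in S(z,r)}\frac{\log^4(2+M(z,r))}{|S(z,r)|}.
\]
Lemma \ref{LemCount} gives $\sum_jJ_j\le CN$.

\item We claim that $J_j\le C\log^5N$. Each scale contributes $O(1)$ sites to $J_j$. If $r$ contributes, then either $\ell(x_j)$ or the distance from $x_j$ to some entry lies in $[r/2L,3Lr]$.

Let $R\le\infty$ be the distance from $x_j$ to its $m$-th nearest other entry. If the $r$-class of $j$ has at most $m$ elements, then $r<4N^2R$. There are $O(m)$ contributing scales with $3Lr<R$, and $O(\log N)$ scales with $R/3L\le r<4N^2R$. Summing over dyadic $m\le2N$, we get
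\[
\sum|S(z,r)|^{-1}\le C\sum_m\frac{m+\log N}{m}\le C\log N,
\]
which proves the claim.
\end{enumerate}
By H\"older's inequality,
\[
\sum_jJ_j|v_j|^2\le\|J\|_1^{1-2/p}\|J\|_\infty^{2/p}\|v\|_p^2,\qquad\|v\|_2\le N^{1/2-1/p}\|v\|_p .
\]
Together with (1)--(3), this gives \eqref{EqDer}.
\end{proof}

\subsection{The Case $p<2$}
Here we use a different, deterministic map, and constants may depend on $p$. Choose $\beta$ with $1-1/p<\beta<1/2$ and an odd integer $k$ with $k(1-2\beta)\ge3$. Put
\[
R=(k+3)/2,\qquad H=3R+64R(6R+1)^2,\qquad L=2H .
\]

Let $\varphi$ be the tensor product of two centred cardinal B-splines of degree $k$. It is supported in $B(0,R-1)$, its integer translates sum to $1$, and $\varphi^{1/k}$ is Lipschitz. It satisfies the refinement equation
\[
\varphi(u/2)=\sum_{z\in\ZZ^2,\ |z|\le R-1}w_z\,\varphi(u-z),
\]
where $w_z=w_{-z}\ge0$ and the $w_z$ sum to $1$ over each coset of $2\ZZ^2$.

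Choose $\alpha\colon\RR^2\to[0,1]$ with $\alpha^{1/k}$ Lipschitz, equal to $1$ for $R\le|u|\le H$, and vanishing unless $R-1/2<|u|<H+1$. Let $\Gamma(t)\in L^2(\RR)$ be the translate by $t$ of a Gaussian of norm $1$. Then $\Gamma$ is Lipschitz and $\|\Gamma(t)-\Gamma(t')\|\ge c\min\{1,|t-t'|\}$. Finally, let $\psi(t)=(1+t)^{1-\beta}-1$.

\begin{Definition}
For a site $(z,s)$ with $\ell(z)>Rs$, put
\[
m=\sum_i\varphi\Big(\frac{x_i-z}s\Big),\qquad
a=\begin{cases}\sum_i\alpha\big(\frac{x_i-z}s\big)&\text{if }\ell(z)>(H+2)s,\\ \infty&\text{otherwise.}\end{cases}
\]
Define $\Phi_{z,s}(x)=s\,\psi(\min\{m,a\})\,\Gamma(\log(1+m))$ and $\Phi=\bigoplus\Phi_{z,s}$.
\end{Definition}

Only entries with $\ell(x_i)>s$ contribute to $m$ or to a finite $a$, so $\Phi$ is a function on diagrams. The minimum makes a coordinate vanish unless its ball has mass, or the diagonal, nearby.

\begin{Lemma}\label{LemUpW}
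$\|\Phi(x)-\Phi(y)\|\le C\|x-y\|_p$. In particular, $\Phi(x)$ has finite norm.
\end{Lemma}

\begin{proof}
Move along a segment with velocity $v$. It suffices to show that $\sum\|\dot\Phi_{z,s}\|^2\le C\|v\|_p^2$ at almost every time. Using $\psi(t)^2\le t(1+t)^{1-2\beta}$, and considering $m\le a$ and $a<m$ separately, we find
\[
\|\dot\Phi_{z,s}\|\le Cs\big(\rho(m,a)|\dot m|+\rho(a,m)|\dot a|\big),\qquad
\rho(m,a)^2=(1+m)^{-2\beta}\min\{1,a/m\}.
\]
The second term is absent if $a=\infty$. We estimate the first term. The second is estimated in the same way, with the roles of $\varphi$ and $\alpha$ exchanged.

Let $\delta_i=\varphi((x_i-z)/s)^{1/k}$, so that $m=\sum_i\delta_i^k$. By H\"older's inequality,
\[
s|\dot m|\le C\sum_i\delta_i^{k-1}|v_i|\le Cm^{1-1/p}\Big(\sum_i\delta_i^{k-p}|v_i|^p\Big)^{1/p}.
\]
Thus $(s\rho|\dot m|)^2\le C(\sum_i\tau_i^{p/2}|v_i|^p)^{2/p}$, where $\tau_i=\rho^2m^{2-2/p}\delta_i^{2k/p-2}$. By Minkowski's inequality it is enough to prove $\sum_{z,s}\tau_i\le C$ for each $i$.

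Let $b(t)$ be the number of entries in $B(x_i,t)$ if $t<\ell(x_i)$, and let $b(t)=\infty$ otherwise. Take a site with $\delta=\delta_i>0$. For a small constant $c$, put $b_0=b(c\delta s)$ and $b_1=b(Ls)$. Then $1\le b_0<\infty$. The Lipschitz property of $\varphi^{1/k}$ gives $m\ge(\delta/2)^kb_0$. The supports of $\varphi$ and $\alpha$ are at distance at least $1/2$, so $a\le b_1-b_0$. This also holds when $a=\infty$, since then $b_1=\infty$.

With $\eta=2\beta-2+2/p>0$, we obtain
\[
\tau_i\le\delta^{2k/p-2}m^{-\eta}\min\{1,a/m\}
\le C\delta^{k(1-2\beta)-2}\,b_0^{-\eta}\min\Big\{1,\frac{b_1-b_0}{b_0}\Big\}
\le C\delta\,(b_0^{-\eta}-b_1^{-\eta}).
\]
At each scale, $\delta_i>0$ for $O(1)$ sites. Group the sites according to $2^{-j-1}<\delta\le2^{-j}$. The sum over scales telescopes, and
\[
\sum_{z,s}\tau_i\le C\sum_{j\ge0}2^{-j}\sum_s\big(b(c2^{-j-1}s)^{-\eta}-b(Ls)^{-\eta}\big)\le C\sum_{j\ge0}2^{-j}(1+j)\le C.\qedhere
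\]
\end{proof}

\begin{Lemma}\label{LemLowW}
For $\mu,\nu\in\D^n_1$, we have $W_1(\mu,\nu)\le C\sqrt N\,\|\Phi(\mu)-\Phi(\nu)\|$.
\end{Lemma}

\begin{proof}
Choose representatives with $\|x-y\|_1=W_1(\mu,\nu)=W$. Kantorovich duality in the quotient space $\RR^2/\Delta$ gives a $1$-Lipschitz function $\phi$, vanishing on $\Delta$, with $W=\sum_i(\phi(x_i)-\phi(y_i))$. Let $T_i$ be a $1$-Lipschitz affine function that agrees with $\phi$ at $x_i$ and $y_i$. Then $|T_i(u)-\phi(u)|\le2\dist(u,\{x_i,y_i\})$.
\begin{enumerate}
\item \emph{A multiscale expansion of $\phi$.} Let $I(z,s)$ be the set of indices $i$ such that $x_i$ or $y_i$ lies in $B(z,Rs)$. If $\ell(z)\le Rs$, put $c_s(z)=0$. Otherwise let $c_s(z)$ be the average of $T_i(z)$ over $I(z,s)$, or $\phi(z)$ if this set is empty. In all cases $|c_s(z)-\phi(z)|\le2Rs$.

The functions $\phi_s=\sum_zc_s(z)\varphi((\cdot-z)/s)$ converge uniformly to $\phi$ as $s\to0$. For large $s$ they vanish at all entries of $x$ and $y$. By the refinement equation, the coefficients of $\phi_s-\phi_{2s}$ are
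\[
e(z,s)=c_s(z)-\sum_{z'\in2s\ZZ^2}w_{(z-z')/s}\,c_{2s}(z').
\]
They satisfy $|e(z,s)|\le7Rs$, and they vanish when $\ell(z)\le Rs$. With superscripts indicating the tuple, we get
\[
W=\sum_s\sum_{z:\,\ell(z)>Rs}e(z,s)(m^x-m^y).
\]
Write $\bar m=\max\{m^x,m^y\}$ and $\bar a=\min\{a^x,a^y\}$. Only sites with $\bar m>0$ matter.

\item \emph{Cancellation away from the diagonal.} Suppose $\ell(z)>(H+2)s$. Put $I=I(z,s)$, so that $|I|\ge\bar m$. Let $J$ be the set of indices $i\notin I$ such that $x_i$ or $y_i$ lies in $B(z,3Rs)$.

Every $z'$ occurring in $e(z,s)$ has $\ell(z')>2Rs$ and $I\subset I(z',2s)\subset I\cup J$. The weighted mean of these $z'$ is $z$, and the $T_i$ are affine. So $e(z,s)$ is a weighted mean of the differences between the averages of $T_i(z')$ over $I$ and over $I(z',2s)$. All these values $T_i(z')$ lie within $4Rs$ of $\phi(z')$. Hence
\[
|e(z,s)|\le8Rs\,\frac{|J|}{|I|+|J|}.
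\]

Call $i\in J$ \emph{long} if $|x_i-y_i|>(H-3R)s$. For any other $i\in J$, both $x_i$ and $y_i$ lie in $B(z,Hs)\setminus B(z,Rs)$. There are therefore at most $\bar a$ such indices, and none if $\bar a<1$. It follows that
\[
|e(z,s)|\,|m^x-m^y|\le8Rs\,\#\{\text{long }i\in J\}+8Rs\,\mathbf 1_{\{\bar a\ge1\}}\min\{1,\bar a/\bar m\}\,|m^x-m^y| .
\]

\item \emph{Absorbing the long indices.} At each scale an index belongs to $J$ for at most $2(6R+1)^2$ sites. So the first terms add up to at most $32R(6R+1)^2W/(H-3R)=W/2$.

Let $\mathcal S$ be the set of sites with $\ell(z)>Rs$, $\bar m>0$ and $\bar a\ge1$, including those with $\bar a=\infty$. Put $t=\min\{\bar m,\bar a\}$. Then
\begin{equation}\label{EqW}
W\le16R\sum_{\mathcal S}s\,\frac t{\bar m}\,|m^x-m^y| .
\end{equation}

\item \emph{Each term is controlled by a coordinate of $\Phi$.} Take a site in $\mathcal S$, say with $\bar m=m^x$, and put $D_{z,s}=\|\Phi_{z,s}(x)-\Phi_{z,s}(y)\|$.

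If $\bar m\le1$, comparing norms gives $D_{z,s}\ge s(\psi(m^x)-\psi(m^y))\ge cs|m^x-m^y|$. If $\bar m>1$, then $t\ge1$ and
\[
D_{z,s}\ge\tfrac12s\,\psi(t)\,\|\Gamma(\log(1+m^x))-\Gamma(\log(1+m^y))\|\ge cs\,t^{1-\beta}\,\frac{|m^x-m^y|}{\bar m}.
\]
In both cases the corresponding term of \eqref{EqW} is at most $C\lceil t\rceil^\beta D_{z,s}$.

\item \emph{Counting.} At a site of $\mathcal S$ with $\bar a<\infty$, we have $M(z,s)\ge\lceil t\rceil$ for $x$ or for $y$. At a site with $\bar a=\infty$, the ball $B(z,Rs)$ contains at least $\lceil t\rceil$ entries of $x$ or $y$ with $s<\ell\le Ls$, and each entry is counted at $O(1)$ such sites. Since $2\beta<1$, Lemma \ref{LemCount} gives $\sum_{\mathcal S}\lceil t\rceil^{2\beta}\le CN$.
\end{enumerate}
The Cauchy--Schwarz inequality applied to \eqref{EqW} completes the proof.
\end{proof}

Since $W_p\le W_1$, Lemmas \ref{LemUpW} and \ref{LemLowW} prove the upper bound in Theorem \ref{ThmW}(2).

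\section{Non-Embeddability Results}\label{SectN}

The lower bounds come from the standard differentiation argument.

\begin{Proposition}\label{PropLower}
For $1\le p\le\infty$, $c_2(\D^n_p)\ge n^{|1/2-1/p|}$. For $p=1$ and $p=\infty$, $c_2(\D^n_p)\ge\sqrt{2n}$.
\end{Proposition}

\begin{proof}
A small neighbourhood of a diagram with $n$ distinct points is isometric to an open subset of $((\RR^2)^n,\|\cdot\|_p)$. This normed space contains $\ell_p^m$ isometrically with $m=n$, and with $m=2n$ if $p\in\{1,\infty\}$.

Differentiating an embedding of distortion $D$ gives a linear map $T$ on $\ell_p^m$ with $\|v\|_p\le\|Tv\|\le D\|v\|_p$. The average of $\|T\sum\pm e_i\|^2$ over all signs equals $\sum\|Te_i\|^2$. It therefore lies both in $[m,D^2m]$ and in $[m^{2/p},D^2m^{2/p}]$. Hence $D\ge m^{|1/2-1/p|}$.
\end{proof}

Finally, the number of points has to be bounded for every $p$. For diagrams we have found this stated only for $p>2$, but the ingredients are known. Naor and Schechtman \cite{NS} proved that the normed space $X$ of signed measures of total mass zero on $[0,1]^2$, with the transportation norm, does not embed coarsely into Hilbert space. The passage from $W_1$ to $W_p$ is, for $p=2$, due to Austin and Naor, as reported in \cite{ANN}. See \cite{PW} for the relation between Wasserstein spaces and diagrams.

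\begin{Proposition}
For $1\le p<\infty$, the space $\D^{<\infty}_p$ does not embed coarsely into Hilbert space.
\end{Proposition}

\begin{proof}
Measures with finitely many rational atoms of rational mass are dense in $X$. By Nowak's theorem \cite[Theorem 3.4]{Now}, a metric space embeds coarsely into Hilbert space if its finite subsets do so with common control functions. It thus suffices to embed every finite set $A$ of such measures, with the metric $\|a-b\|^{1/p}$, isometrically into $\D^{<\infty}_p$.

Dilations rescale $W_p$. So after rescaling space and mass we may assume that the elements of $A$ are integer-valued measures on a square grid $U\subset\ZZ^2$. Take an integer $M>\diam A+\max_{a\in A,\,u\in U}|a(u)|$, and translate $U$ to lie more than $M$ above the diagonal. Let $\mu_a$ have multiplicity $M+a(u)$ at each $u\in U$.

The norm $\|a-b\|$ is the cost of an optimal integer flow along steps of length $1$ in $U$. There are enough points to carry each unit of flow on each step by a different point, so $W_p(\mu_a,\mu_b)^p\le\|a-b\|<M$. In particular, an optimal matching does not use the diagonal. All its displacements $j$ are integers and satisfy $j^p\ge j$, so $W_p(\mu_a,\mu_b)^p\ge\|a-b\|$ as well.
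\end{proof}

\end{document}
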